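\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Elementary Asymptotics]{Elementary Asymptotics for the $k$-Hessian Eigenvalue on the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCleerey, Pande, and Wanasinghe found the limit of the $k$-Hessian eigenvalue of the unit ball in $\R^n$ as $n\to\infty$ with $\frac{n}{k}$ converging. We give a short proof of their theorem, which integrates the radial equation once and yields two-sided bounds for all $k$ and $n$. The same method shows that the eigenfunctions converge, and increase with $k$, for every fixed ratio $\frac{n}{k}$, as they conjectured.
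\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}
Fix integers $1\leq k\leq n$, and let $S_k$ be the $k$-Hessian operator on the unit ball $B_1^n\subset\R^n$. By work of Lions \cite{Lio85} for $k=n$, and of Wang \cite{W94} in general, exactly one constant $\lambda_{k,n}>0$ and one $k$-convex function $u_{k,n}\in C^\infty(B_1^n)\cap C^{1,1}(\overline{B_1^n})$ solve the {\bf first eigenvalue problem}:
\begin{equation}\label{pde}
\begin{cases}
S_k(u_{k,n})=(-\lambda_{k,n}u_{k,n})^k &\text{ in }B_1^n\\
u_{k,n}=0 &\text{ on }\partial B_1^n\\
\inf u_{k,n}=-1.
\end{cases}
\end{equation}
The solution is radial, and the resulting ODE defines $\lambda_{k,n}$ and $u_{k,n}$ for all real $1\leq k\leq n$ (Definition \ref{solution}). All results below allow real parameters.

Estimates of Birindelli--Payne \cite{BP21} and Le \cite{Le25} show that $\lambda_{k,n}$ stays bounded exactly when the ratio $\frac nk$ does. Le also proved that $\lambda_{n,n}\to4$, and asked whether convergence of the ratios forces convergence of the eigenvalues \cite[Rmk. 1.4]{Le25}. McCleerey, Pande, and Wanasinghe \cite[Thrm. 1.1]{MPW26} showed that it does, and that the limit is:
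\[
\Lambda(\alpha):=\frac{\alpha^{\alpha+1}}{(\alpha-1)^{\alpha-1}}\left(\frac2\alpha\right)^{\frac{2}{2-\alpha}},
\]
where $\alpha$ is the limiting ratio. Here $\Lambda$ is extended continuously to $[1,\infty)$, so that $\Lambda(1)=4$ and $\Lambda(2)=8e$.

Our purpose is to give a short proof of their theorem, in the following quantitative form:

\begin{theorem}\label{limit theorem}
For all $1\leq k\leq n$, writing $\alpha=\frac nk$, we have:
\begin{equation}\label{main bound}
\frac{2\alpha}{k^2}\,\Lambda(\alpha)^{k-1}\ \leq\ \lambda_{k,n}^k\ \leq\ \Lambda(\alpha)^k.
\end{equation}
Consequently, if $1\leq k_i\leq n_i$, $n_i\to\infty$, and $\frac{n_i}{k_i}\to\alpha<\infty$, then:
\[
\lim_{i\to\infty}\lambda_{k_i,n_i}=\Lambda(\alpha).
\]
\end{theorem}

The proof in \cite{MPW26} rests on the Rayleigh quotient formula of Tso and Wang \cite{Tso90,W94}, extended to real parameters. For the upper bound, it constructs a piecewise test function, shows that this function is admissible and monotone in $\alpha$, and estimates its quotient by Laplace's method. The lower bound uses H\"older's inequality and Stirling's formula, separately for $\alpha<2$, $\alpha=2$, and $\alpha>2$.

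We need none of these steps. If $u$ is the eigenfunction, then $F:=r^{\alpha-1}u'$ is increasing, and so:
\[
F(r)\,G(r)\leq\abs{u(r)}\leq F(1)\,G(r),\quad\text{ where }\quad G(r):=\int_r^1t^{1-\alpha}\,dt.
\]
When either inequality is substituted into the integrated equation, the unknown $F$ cancels. What remains are the two bounds for the eigenvalue, both in terms of $\max r^\alpha G(r)$. This maximum is attained at:
\[
r_\alpha:=\left(\frac\alpha2\right)^{\frac1{2-\alpha}}\quad(\alpha\neq2),\qquad r_2:=e^{-\frac12}.
\]

The test function of \cite{MPW26}, which plays no role in our proof of Theorem \ref{limit theorem}, can be written as:
\[
v_\alpha(r):=\begin{cases}-e^{-\frac{\alpha r^2}{2r_\alpha^2}}&\text{ for }0\leq r\leq r_\alpha\\ -2e^{-\frac\alpha2}\,G(r)&\text{ for }r_\alpha<r\leq1.\end{cases}
\]
It is shown in \cite[Thrm. 1.2]{MPW26} that $u_{k,\alpha k}\to v_\alpha$ when $\alpha<2e$. The same inequalities as above remove this restriction:

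\begin{theorem}\label{eigenfunction theorem}
For any sequences $(k_i)$, $(n_i)$ as in Theorem \ref{limit theorem} and any $\beta\in(0,1)$, we have $u_{k_i,n_i}\to v_\alpha$ in $C^{1,\beta}([0,1])$.
\end{theorem}

Our last result concerns monotonicity at a fixed ratio:

\begin{theorem}\label{monotone theorem}
For each $\alpha\geq1$ and $r\in[0,1]$, the three quantities
\[
\binom{\alpha k}{k}^{-\frac1k}\lambda_{k,\alpha k},\qquad\lambda_{k,\alpha k},\qquad u_{k,\alpha k}(r)
\]
are non-decreasing functions of $k\in[1,\infty)$.
\end{theorem}

For the first two quantities this is \cite[Thrm. 1.3, Cor. 1.4]{MPW26}. The statement about the third, together with Theorem \ref{eigenfunction theorem}, proves both conjectures made from numerical evidence in \cite[Sec. 7]{MPW26}.

\begin{remark}\label{hardy remark}
\normalfont
Several ingredients have precedents. The radial equation is an eigenvalue problem for a weighted one-dimensional $(k+1)$-Laplacian, and $\max r^\alpha G$ is, up to normalization, Muckenhoupt's constant \cite{Muc72} for the associated Hardy inequality. In the notation of Section 3, his theorem (see \cite[Thrm. 2.3]{CWZ15} for the eigenvalue form) gives:
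\[
\frac{k^k}{(k+1)^{k+1}}\leq(\mu M_\alpha)^k\leq1.
\]
Thus the limit could also be deduced from that theorem and the variational principle, with a better lower constant for large $\alpha$. We use neither: the upper bound follows in one line from the equation, and a cruder lower bound suffices.

Estimating such eigenvalues through the integrated equation is the approach of Chen--Wang--Zhang \cite{CWZ15}, in whose proofs the two-sided bound for $\abs u$ above appears for a different purpose. Le uses the integrated equation for $k=n$ in the proof of \cite[Prop. 1.5]{Le25}. Finally, the first inequality in \eqref{lower step} below was obtained from the Rayleigh quotient in \cite{Le25} and \cite[Prop. 3.1]{MPW26}.
\end{remark}

\subsection{Outline}
Section 2 derives the integrated equation and records one elementary inequality. Theorem \ref{limit theorem} is proved in Section 3, and its proof uses nothing from later sections. Sections 4 and 5 contain the proofs of Theorems \ref{monotone theorem} and \ref{eigenfunction theorem}, respectively.

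\medskip

{\bf Statement on AI Usage:} This paper, including its proofs, was written by an AI system (Claude).

\section{Background}

\subsection{Definitions and Notation}
For integers $1\leq k\leq n$, the {\bf $k$-Hessian} $S_k(u)$ is the $k^{\text{th}}$ elementary symmetric function of the eigenvalues of $D^2u$, and $u$ is {\bf $k$-convex} if $S_1(u),\ldots,S_k(u)\geq0$. For real $1\leq k\leq n$ we write:
\[
\alpha:=\frac nk,\qquad C_{k,n}:=\binom nk=\frac{\Gamma(n+1)}{\Gamma(k+1)\Gamma(n-k+1)}.
\]
We abbreviate $as^{a-1}\,ds$ to $d(s^a)$, and take $0^0=1$.

\subsection{The radial equation}
By uniqueness, the solution of \eqref{pde} is a function $u(r)$ of $r=\abs x$. It is smooth at the origin and subharmonic, so $u'=O(r)$ and $u'\geq0$. Its Hessian has the eigenvalue $u''$ once and the eigenvalue $\frac{u'}r$ with multiplicity $n-1$. Hence \eqref{pde} becomes:
\begin{equation}\label{ode}
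\frac{C_{k,n}}{\alpha}\left(\frac{u'}r\right)^{k-1}\left(u''+(\alpha-1)\frac{u'}r\right)=\lambda^k\abs u^k,\qquad u(0)=-1,\quad u(1)=0.
\end{equation}

\begin{definition}\label{solution}
For real $1\leq k\leq n$, we let $(\lambda_{k,n},u_{k,n})$ denote a solution $(\lambda,u)$ of \eqref{ode} with $\lambda>0$, $u\in C([0,1])\cap C^2(0,1)$, $u'\geq0$, and $u'=O(r)$ as $r\to0$.
\end{definition}

Our estimates apply to any such solution. For completeness, Remark \ref{existence} shows that there is exactly one.

Given a solution, set:
\[
\mu:=C_{k,n}^{-\frac1k}\lambda,\qquad F(r):=r^{\alpha-1}u'(r).
\]
The left-hand side of \eqref{ode} equals $\frac1nC_{k,n}\,r^{1-n}(F^k)'$, and $F(0^+)=0$. Integrating gives:
\begin{equation}\label{integrated}
F(r)^k=\mu^k\int_0^r\abs u^k\,d(s^n).
\end{equation}
In particular, $F$ extends continuously to $r=1$, and is positive and increasing on $(0,1]$.

\subsection{An elementary inequality}
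The following standard comparison of Lorentz norms (cf. \cite[Ch. V, \S3]{SW71}) takes the place of both Laplace's method and Stirling's formula.

\begin{lemma}\label{norm lemma}
Let $a>0$ and $k\geq1$. Suppose that $g\geq0$ is non-increasing on $(0,r]$, and that $m:=\sup_{0<s\leq r}s^ag(s)$ is finite. Then:
\[
m^k\leq\int_0^rg^k\,d(s^{ak})\leq k\,m^{k-1}\int_0^rg\,d(s^a).
\]
\end{lemma}
\begin{proof}
For each $t\in(0,r]$, the middle integral is at least $g(t)^kt^{ak}$. For the second inequality, write $g^k\,d(s^{ak})=k\,(s^ag)^{k-1}g\,d(s^a)$.
\end{proof}

\section{Asymptotics for the first eigenvalue}

In this section we prove Theorem \ref{limit theorem}. The limit factors as:
\[
\Lambda(\alpha)=\frac1{m_\alpha M_\alpha},\quad\text{ where }\quad m_\alpha:=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha},\quad M_\alpha:=\frac{r_\alpha^2}{\alpha}=\frac{r_\alpha^\alpha}2.
\]
The factor $m_\alpha$ will come from the binomial coefficient, and $M_\alpha$ from the function $G(r)=\int_r^1t^{1-\alpha}\,dt$.

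\begin{lemma}\label{G lemma}
The function $r^\alpha G(r)$ increases on $(0,r_\alpha]$ and decreases on $[r_\alpha,1]$, with maximum $M_\alpha$. Moreover, $G(r_\alpha)=\frac12$ and $\int_0^1G\,d(s^\alpha)=\frac12$.
\end{lemma}
\begin{proof}
Direct evaluation gives $G(r_\alpha)=\frac12$. For every $\alpha$ we have $r^{2-\alpha}=1-(2-\alpha)G$, so:
\[
(r^\alpha G)'=r^{\alpha-1}\left(\alpha G-r^{2-\alpha}\right)=r^{\alpha-1}(2G-1).
\]
Since $G$ is decreasing, the first claim follows. By Fubini's theorem, $\int_0^1G\,d(s^\alpha)=\int_0^1t^\alpha\,t^{1-\alpha}\,dt=\frac12$.
\end{proof}

\begin{proposition}\label{mu bounds}
For all $1\leq k\leq n$, we have:
\[
M_\alpha^k\leq\mu^{-k}\leq\frac k2\,M_\alpha^{k-1}.
\]
\end{proposition}
\begin{proof}
Since $\abs{u(r)}=\int_r^1F(t)\,t^{1-\alpha}\,dt$ and $F$ is increasing, we have:
\begin{equation}\label{sandwich}
F(r)\,G(r)\leq\abs{u(r)}\leq F(1)\,G(r).
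\end{equation}
As $\abs u$ is decreasing, \eqref{integrated} and the left half of \eqref{sandwich} give:
\begin{equation}\label{upper step}
F(r)\geq\mu\,r^\alpha\abs{u(r)}\geq\mu\,r^\alpha G(r)\,F(r).
\end{equation}
Cancel $F(r)$ and take $r=r_\alpha$ to get $\mu M_\alpha\leq1$.

Now put the right half of \eqref{sandwich} into \eqref{integrated} at $r=1$, and cancel $F(1)^k$. By Lemmas \ref{norm lemma} and \ref{G lemma}, this gives:
\begin{equation}\label{lower step}
\mu^{-k}\leq\int_0^1G^k\,d(s^n)\leq\frac k2\,M_\alpha^{k-1}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit theorem}]
Let $g(s):=(1-s)^{\alpha-1}$. Euler's Beta integral reads:
\begin{equation}\label{beta}
C_{k,n}^{-1}=k\int_0^1s^{k-1}(1-s)^{n-k}\,ds=\int_0^1g^k\,d(s^k).
\end{equation}
The maximum of $sg(s)$ on $[0,1]$ is $m_\alpha$, attained at $s=\frac1\alpha$, and $\int_0^1g\,ds=\frac1\alpha$. So Lemma \ref{norm lemma}, with $a=1$, gives:
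\[
m_\alpha^k\leq C_{k,n}^{-1}\leq\frac k\alpha\,m_\alpha^{k-1}.
\]
Multiplying this by Proposition \ref{mu bounds} proves \eqref{main bound}, since $\lambda^k=C_{k,n}\,\mu^k$.

For the limit, set $\alpha_i:=\frac{n_i}{k_i}$. Then \eqref{main bound} says:
\[
\left(\frac{2\alpha_i}{k_i^2\,\Lambda(\alpha_i)}\right)^{\frac1{k_i}}\leq\frac{\lambda_{k_i,n_i}}{\Lambda(\alpha_i)}\leq1.
\]
Since $k_i\to\infty$ and $\Lambda(\alpha_i)\to\Lambda(\alpha)>0$, the left-hand side tends to $1$.
\end{proof}

\begin{remark}\label{existence}
\normalfont
The same estimate gives existence and uniqueness for real parameters, which are stated without proof in \cite[Prop. 2.4]{MPW26}. For continuous $f$, set:
\[
Nf(r):=\left(\int_0^1\abs{f(rs)}^k\,d(s^n)\right)^{\frac1k}.
\]
Equation \eqref{integrated} says that $u'=\mu r\,Nu$, so $U(r):=u(r/\sqrt\mu)$ satisfies:
\[
U(r)=-1+\int_0^rt\,NU(t)\,dt.
\]
By Minkowski's inequality, $\abs{Nf(t)-Nh(t)}\leq\max_{[0,t]}\abs{f-h}$. Picard iteration therefore gives a unique continuous solution $U$ of this equation on every interval $[0,R]$. For $r>0$, the function $r^{n-k}(U')^k=\int_0^r\abs U^k\,d(s^n)$ is positive and $C^1$, so $U$ is strictly increasing and $C^2$ there.

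If $U(R)\leq0$, then $u(r):=U(Rr)$ satisfies \eqref{integrated} with $\mu=R^2$, as well as the left half of \eqref{sandwich}. Then \eqref{upper step} gives $R^2M_\alpha\leq1$. Hence $U$ has exactly one zero $R$, and $\lambda=C_{k,n}^{1/k}R^2$, $u(r)=U(Rr)$ is the unique solution of \eqref{ode}.
\end{remark}

\section{Monotonicity}

We prove Theorem \ref{monotone theorem} by comparing solutions of a first order equation. Set:
\[
z:=\frac{r\abs u}{u'}=\frac{r^\alpha\abs u}F.
\]
One can check that $(\mu z)^{-k}$ is the function $w_{k,n}$ of \cite[Sec. 4]{MPW26}, so \eqref{z equation} below is a form of their Proposition 4.1. The advantage of $z$ is that $k$ enters its equation through a single term.

\begin{proposition}\label{z prop}
The function $z$ extends continuously to $[0,1]$ and is non-increasing, with $z(0)=\frac1\mu$, $z(1)=0$, and $z>0$ on $[0,1)$. On $(0,1)$ it satisfies:
\begin{equation}\label{z equation}
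rz'=f(z)-r^2,\quad\text{ where }\quad f(t):=\alpha t\left(1-(\mu t)^k\right).
\end{equation}
\end{proposition}
\begin{proof}
Using $\abs{u(r)}\leq\abs{u(s)}\leq1$ in \eqref{integrated} gives:
\begin{equation}\label{gradient}
\mu r\abs u\leq u'\leq\mu r.
\end{equation}
Thus $\abs u\leq\mu z\leq1$, which gives positivity and the value at $0$. Also $z(1)=0$, since $F(1)>0$. Differentiating \eqref{integrated} gives:
\begin{equation}\label{F derivative}
\frac{rF'}F=\alpha(\mu z)^k.
\end{equation}
Hence $\frac{rz'}z=\alpha-\frac{r^2}z-\alpha(\mu z)^k$, which is \eqref{z equation}.

Differentiating \eqref{z equation} shows that $z''=-2$ wherever $z'=0$, so $z$ has no local minimum in $(0,1)$. If $z(a)<z(b)$ for some $a<b$, then, as $z(0)\geq z(b)$, the minimum of $z$ on $[0,b]$ would be interior. So $z$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone theorem}]
Fix $\alpha$ and $1\leq k<\ell$, and use subscripts $k$, $\ell$ for the objects attached to $(k,\alpha k)$, $(\ell,\alpha\ell)$. For $t>0$, we have:
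\[
f_\ell(t)\geq f_k(t)\iff t\leq t_*:=\left(\mu_k^k\,\mu_\ell^{-\ell}\right)^{\frac1{\ell-k}}.
\]
We claim that $d:=z_\ell-z_k\leq0$. If not, let $(a,b)$ be a component of $\{r\in(0,1):d(r)>0\}$. Then $d(b)=0$, because $d(1)=0$.

Put $t:=z_k(a)>0$. If $a>0$, then $d(a)=0$ and $0\leq a\,d'(a)=f_\ell(t)-f_k(t)$. If $a=0$, then $t=\frac1{\mu_k}\leq\frac1{\mu_\ell}$, so $f_\ell(t)\geq0=f_k(t)$. In both cases $t\leq t_*$, and hence $z_k\leq t_*$ on all of $(a,b)$. Since $f_\ell'\geq-\alpha\ell$ on $[0,\frac1{\mu_\ell}]$, on $(a,b)$ we get:
\[
r\,d'=f_\ell(z_\ell)-f_k(z_k)\geq f_\ell(z_\ell)-f_\ell(z_k)\geq-\alpha\ell\,d.
\]
So $r^{\alpha\ell}d$ is positive and non-decreasing on $(a,b)$. This contradicts $d(b)=0$, and proves the claim.

At $r=0$, the claim says that $\mu_k\leq\mu_\ell$. It also gives $u_k\leq u_\ell$, since $\abs{u(r)}=\exp\left(-\int_0^r\frac s{z(s)}\,ds\right)$ for $r<1$.

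To get $\lambda_k\leq\lambda_\ell$, it remains to show that $C_{k,\alpha k}^{1/k}\leq C_{\ell,\alpha\ell}^{1/\ell}$. We use the standard argument for the nesting of Lorentz spaces. With $g$ as in \eqref{beta}, let $P(r):=\left(\int_0^rg^k\,d(s^k)\right)^{1/k}$. Then $P(r)\geq rg(r)$ by Lemma \ref{norm lemma}, so:
\[
(P^\ell)'=\ell\,P^{\ell-k}g^kr^{k-1}\geq\ell\,g^\ell r^{\ell-1}.
\]
Integrating over $(0,1)$ and using \eqref{beta} gives $C_{k,\alpha k}^{-\ell/k}\geq C_{\ell,\alpha\ell}^{-1}$, as required.
\end{proof}

\section{Convergence of the Eigenfunctions}

The point of this section is that the first inequality in \eqref{gradient} can almost be reversed on $(0,r_\alpha]$, whatever the value of $\alpha$.

\begin{proposition}\label{reverse}
For all $1\leq k\leq n$, we have:
\begin{enumerate}[(a)]
\item $\abs{u''}\leq\alpha\mu$ on $(0,1)$; and
\item $u'\leq k^{\frac1k}\,\mu r\abs u^{1-\frac1k}$ on $(0,r_\alpha]$.
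\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{F derivative}, $u''=\left(\alpha(\mu z)^k-\alpha+1\right)\frac{u'}r$. So (a) follows from $0\leq\mu z\leq1$ and \eqref{gradient}.

For (b), the left half of \eqref{sandwich} and Lemma \ref{G lemma} show that, on $(0,r_\alpha]$:
\[
(r^\alpha\abs u)'=\alpha r^{\alpha-1}\abs u-rF\geq F\cdot(r^\alpha G)'\geq0.
\]
For $r\leq r_\alpha$, we may therefore apply Lemma \ref{norm lemma} to $g=\abs u$ with $a=\alpha$ and $m=r^\alpha\abs{u(r)}$. Since $\abs u\leq1$, equation \eqref{integrated} then gives $F(r)^k\leq k\mu^kr^n\abs{u(r)}^{k-1}$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigenfunction theorem}]
By Proposition \ref{mu bounds}, the constants $\mu$ attached to $(k_i,n_i)$ tend to $1/M_\alpha$. By \eqref{gradient} and Proposition \ref{reverse}(a), the $u_{k_i,n_i}$ are bounded in $C^{1,1}([0,1])$, and hence precompact in $C^{1,\beta}([0,1])$. It suffices to show that every subsequential limit $v$ equals $v_\alpha$.

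Passing to the limit in \eqref{gradient} and Proposition \ref{reverse}(b) gives $v'=r\abs v/M_\alpha$ on $(0,r_\alpha)$. Since $v\leq0$ and $v(0)=-1$, we get $v=v_\alpha$ on $[0,r_\alpha]$.

Now let $H:=r^{\alpha-1}v'$. It is continuous on $(0,1]$, and non-decreasing as a limit of the functions $F$. By the previous step, $\abs{v(r_\alpha)}=e^{-\alpha/2}$ and $H(r_\alpha)=2e^{-\alpha/2}$. Using $v(1)=0$ and $G(r_\alpha)=\frac12$, we find:
\[
\int_{r_\alpha}^1\left(H(t)-H(r_\alpha)\right)t^{1-\alpha}\,dt=\abs{v(r_\alpha)}-\tfrac12H(r_\alpha)=0.
\]
The integrand is non-negative, so $H\equiv2e^{-\alpha/2}$ on $[r_\alpha,1]$. Thus $v=-2e^{-\alpha/2}G=v_\alpha$ on this interval as well.
\end{proof}

\end{document}
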